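\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\begin{document}
\title{\Large\bf The constant 2 in the list version of\\ Hadwiger's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steiner constructed $K_t$-minor-free graphs with choice-number $(2-o(1))t$ by pasting small graphs along cliques, and asked whether $2t$ colours always suffice. We prove that $2$ is the correct constant for all constructions of this kind when the excluded minor is complete up to $t^{\eps}$ missing edges at each vertex. For every $\eps>0$ there is $\gamma>0$ such that the following holds for large $t$. If $G$ is pasted along cliques from graphs with at most $t^{1+\gamma}$ vertices, and $G$ has no $t$-vertex minor of minimum degree at least $t-t^{\eps}$, then $G$ is $(2+\eps)t$-choosable. The constant $2$ is best possible, even for $\lambda$-choosability where $\lambda$ has $o(t)$ parts. For such pasted graphs, the result also matches a lower bound of Fischer and Steiner for sparse excluded minors. The main step is a precolouring extension theorem, in which a precoloured neighbour costs one colour and no more. We do not settle Steiner's question itself.
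\end{abstract}

\section{Introduction}

A \emph{model} of a graph $H$ in a graph $G$ is a family of disjoint connected vertex sets of $G$, called \emph{branch sets}, one for each vertex of $H$, such that the branch sets of adjacent vertices are joined by an edge. If a model exists then $H$ is a \emph{minor} of $G$; otherwise $G$ is \emph{$H$-minor-free}. Hadwiger~\cite{Had} conjectured that $t-1$ colours suffice to colour any $K_t$-minor-free graph. This was recently disproved by OpenAI~\cite{OAI1}. On the other hand, Norin and Steiner~\cite{NS} showed that $O(t)$ colours suffice, using the reduction to small graphs of Delcourt and Postle~\cite{DP}. Much earlier, Reed and Seymour~\cite{RS} proved that the fractional chromatic number of a $K_t$-minor-free graph is at most $2(t-1)$.

Let $L$ assign a set $L(v)$ of colours to each vertex $v$ of $G$. An \emph{$L$-colouring} is a proper colouring in which each $v$ receives a colour from $L(v)$. For a real number $k$, the graph $G$ is \emph{$k$-choosable} if it has an $L$-colouring whenever all lists have size at least $k$. The \emph{choice-number} of $G$ is the least such integer $k$.

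OpenAI~\cite{OAI2} proved that $K_t$-minor-free graphs are $O(t)$-choosable, and Gu and Xu~\cite{GX} shortened the proof. Postle and Wood~\cite{PW} made the constant explicit; it is $219$ in the first version of their paper. So the question is now the value of the constant. Bar\'at, Joret and Wood~\cite{BJW} showed that it is at least $\frac43$. Steiner~\cite{Ste} showed that it is at least $2$, and posed the following problem.

\begin{problem}[Steiner]\label{prob}
Is every $K_t$-minor-free graph $2t$-choosable?
\end{problem}

The gap is large even for graphs with few vertices. For $K_t$-minor-free graphs with at most $t^{6/5}$ vertices, the first version of \cite{PW} gives choice-number at most about $18.6t$. For ordinary colouring and at most $t(\log t)^{1/2-\eps}$ vertices, the bound in \cite{NS} is $(4+\eps)t$.

\subsection{$\lambda$-Choosability}

The following scale between colourability and choosability is due to Zhu~\cite{Zhu}.

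\begin{definition}
Let $\lambda=\{k_1,\dots,k_q\}$ be a multiset of positive integers, with sum $k_\lambda$ and with $|\lambda|=q$ parts. A graph is \emph{$\lambda$-choosable} if it has an $L$-colouring whenever there are disjoint colour sets $C_1,\dots,C_q$ with $|L(v)\cap C_i|\ge k_i$ for all $v$ and $i$.
\end{definition}

A $k_\lambda$-choosable graph is $\lambda$-choosable, and a $\lambda$-choosable graph is $k_\lambda$-colourable. Gu, Jiang, Wood and Zhu~\cite{GJWZ} studied Hadwiger's Conjecture along this scale. Among other lower bounds, they extended Steiner's bound of $(2-o(1))t$ to every $\lambda$ with a bounded number of parts. This paper looks for matching upper bounds.

\subsection{Results}

The lower bounds just mentioned share one method. Start with a clique $Z$. For each colouring of $Z$, paste on to $Z$ a graph with $O(t)$ vertices to which that colouring does not extend.

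\begin{definition}
A graph is \emph{$m$-pasted} if it has a tree-decomposition in which every bag has at most $m$ vertices and the intersection of any two adjacent bags is a clique.
\end{definition}

An $m$-pasted graph may have arbitrarily many vertices. We determine how far pasting can go, for a slightly larger family of excluded minors.

\begin{definition}
A \emph{$(t,\eps)$-near-clique} is a graph with $t$ vertices and minimum degree at least $t-t^{\eps}$. A graph is \emph{$(t,\eps)$-minor-free} if none of its minors is a $(t,\eps)$-near-clique.
\end{definition}

Our main result is the following extension theorem.

\begin{restatable}{theorem}{thmext}\label{thm:ext}
For every $\eps\in(0,\frac12)$ there exist $\gamma>0$ and $t_0$ such that the following holds for every integer $t\ge t_0$. Let $G$ be a $(t,\eps)$-minor-free graph with at most $t^{1+\gamma}$ vertices, and let $Z$ be a possibly empty clique of $G$. If
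\[
|L(v)|\ge(2+\eps)t-|N(v)\cap Z|\qquad\text{for all }v\in V(G)\setminus Z,
\]
then $G-Z$ has an $L$-colouring.
\end{restatable}

\begin{restatable}{corollary}{corpaste}\label{cor:paste}
With $\eps,\gamma,t$ as in Theorem~\ref{thm:ext}, every $(t,\eps)$-minor-free $t^{1+\gamma}$-pasted graph is $(2+\eps)t$-choosable.
\end{restatable}

The constant $2$ cannot be lowered, even when $\lambda$ has linearly many parts.

\begin{restatable}{theorem}{thmlow}\label{thm:low}
For every $\eps\in(0,\frac12)$ there exist $c>0$ and $t_1$ such that the following holds. If $t\ge t_1$, $k_\lambda\le(2-\eps)t$ and $|\lambda|\le ct$, then some $(t,\eps)$-minor-free $2t$-pasted graph is not $\lambda$-choosable.
\end{restatable}

So for these graphs the threshold for $\lambda$-choosability is $k_\lambda=(2+o(1))t$, for every $\lambda$ with $o(t)$ parts. Theorem~\ref{thm:low} adapts the construction of \cite{Ste}. Since $(t,\eps)$-minor-free graphs are $K_t$-minor-free, it contains the bounds of \cite{Ste} for $|\lambda|=1$ and of \cite{GJWZ} for bounded $|\lambda|$.

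Corollary~\ref{cor:paste} falls short of an asymptotic solution of Problem~\ref{prob} in two ways. It yields a minor that may miss up to $t^{\eps}$ edges at each vertex, and it bounds the order of the pasted pieces. We have not been able to remove either restriction.

\subsection{Sparse Minors}

The first restriction disappears when the excluded minor is not too dense. Fischer and Steiner~\cite{FS} proved, also by pasting, that for every $\eps>0$ there is $C$ such that, for almost every graph $H$ with $h$ vertices and $\lceil Ch\log h\rceil$ edges, some $H$-minor-free graph has choice-number at least $(2-\eps)h$. Pasting small graphs cannot do better.

\begin{restatable}{corollary}{corH}\label{cor:H}
For every $\eps\in(0,\frac12)$ there is $\gamma>0$ such that the following holds for large $h$. If $H$ has $h$ vertices and at most $h^{2-3\eps}$ edges, then every $H$-minor-free $h^{1+\gamma}$-pasted graph is $(2+4\eps)h$-choosable.
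\end{restatable}

To prove Theorem~\ref{thm:ext} we round a fractional colouring by the semi-random method~\cite{FR}. This plan comes from Norin and Steiner~\cite{NS}, who control pairs of vertices by linear programming, at the cost of a factor $2$. We add two ingredients. First, we run the decomposition of Reed and Seymour~\cite{RS} inside the traces of random walks. This controls vertex sets of every size with no such loss. Second, a part of that decomposition uses two colours, whereas a precoloured vertex uses only one. We spend the other colour inside its neighbourhood. Repeating this raises the probability of covering $v$ from about $1/(2t)$ to about $1/(2t-|N(v)\cap Z|)$.

\section{Key lemmas}

Throughout this section $\eps\in(0,\frac12)$ is fixed and $t$ is large in terms of $\eps$. Let
\[
\gamma=\frac{\eps}{1000},\quad K=\lceil t^{\gamma}\rceil,\quad r=K^2,\quad \eta=K^{-2},\quad \delta=\frac{\eps}{20},\quad k=(2+10\delta)t .
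\]
The parameter $\sigma$ always satisfies $t^{-\eps/3}\le\sigma\le t^{-\eps/4}$. The next definition is a variant of the spread measures in \cite{FKNP}.

\begin{definition}
A random set $I$ is \emph{$\sigma$-spread} if $|I|\le r$ always, and
\[
\PP(U\subseteq I)\le\sigma^{|U|-1}/t\qquad\text{for every set $U$ with $|U|\ge2$.}
\]
\end{definition}

This property is preserved by taking mixtures and by passing to random subsets.

\subsection{Rounding}

\begin{lemma}\label{lem:round}
Let $I$ be a $\sigma$-spread random independent set of a graph $F$, and suppose that $q(v):=\PP(v\in I)\in[\frac1{4t},\frac1t]$ for all $v$. Let $L$ be a list assignment with $|L(v)|q(v)\le1-\eta$ for all $v$. Then there is a random partial $L$-colouring of $F$, with colour classes $J_c$, such that
\begin{enumerate}
\item[(a)] each vertex $v$ is coloured with probability at least $|L(v)|q(v)-3\eta$;
\item[(b)] $\PP(U\subseteq J_c)\le2\,\PP(U\subseteq I)$ for every colour $c$ and every set $U$.
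\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=\sigma^{1/4}/t$ and $\xi=64r^2\sigma^{1/4}$. Number the colours $1,2,\dots$ and treat them in turn. We maintain a set $R$ of remaining vertices, initially $V(F)$. A vertex leaves $R$ by being \emph{coloured} or \emph{discarded}.

At the step for colour $c$, let $A=\{v:c\in L(v)\}$ and define
\[
p(v)=1-q(v)\,|\{c'\in L(v):c'<c\}|\ge\eta,\qquad h(v)=\frac{q(v)}{p(v)}\le\frac1{\eta t}.
\]
Write $p(U)=\prod_{u\in U}p(u)$. For $J,S\subseteq A$ let
\[
\omega(J)=\frac{\PP(I\cap A=J)}{p(J)}\,\mathbf 1_{J\subseteq R},\qquad \Omega_S=\sum_{J\supseteq S}\omega(J).
\]
Call $v\in A\cap R$ \emph{good} if $\Omega_{\{v\}}\le(1+\eta)h(v)$ and $\Omega_{\{u,v\}}\le\beta$ for all $u\in A\setminus\{v\}$.

If $\Omega_\emptyset\le1+\eta$, then select at most one set $J$, each with probability $\omega(J)/(1+\eta)$, and give colour $c$ to its good vertices. Otherwise colour nothing. Given $R$, a vertex $v\in A\cap R$ is coloured with some probability $a(v)\le h(v)$. If it is not coloured, discard it independently with probability $(h(v)-a(v))/(1-a(v))\le h(v)$. Thus $v$ leaves $R$ with probability exactly $h(v)$. By induction, $\PP(v\in R)=p(v)$ at the start of each step, and $v$ eventually leaves $R$ with probability $|L(v)|q(v)$.

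We first show that at the start of each step,
\begin{equation}\label{eq:prod}
(1-\xi)p(U)\le\PP(U\subseteq R)\le(1+\xi)p(U)\qquad\text{whenever }|U|\le2r.
\end{equation}
Condition on $R\supseteq U$, and let $m=|U\cap A|$ and $x=\sum_{u\in U\cap A}h(u)\le\frac12$. Two given vertices both leave in this step with probability at most $\beta+3(\eta t)^{-2}\le2\beta$. By the Bonferroni inequalities, the probability that all of $U$ remains lies in $[1-x,\,1-x+2\beta\binom m2]$. So does $\prod_{u\in U\cap A}(1-h(u))$. Hence these two numbers agree up to a factor $\exp(4\beta\binom m2)$. Lists have size at most $4t$, so the sum of $\binom m2$ over all steps is at most $8r^2t$. The accumulated factor is at most $\exp(\xi/2)$, which proves \eqref{eq:prod}.

Write $\pi(S)=\PP(S\subseteq I)$. By \eqref{eq:prod},
\begin{equation}\label{eq:first}
(1-\xi)\pi(S)\le\EE\,\Omega_S\le(1+\xi)\pi(S)\qquad\text{for all }S\subseteq A,
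\end{equation}
and (b) follows. Moreover,
\[
\EE[\omega(J)\omega(J')]\le(1+\xi)\,\frac{\PP(I\cap A=J)\,\PP(I\cap A=J')}{p(J\cap J')},
\]
and if $S\subseteq J\cap J'$ then $1/p(J\cap J')\le p(S)^{-1}\sum_{U\subseteq(J\cap J')\setminus S}\eta^{-|U|}$. Summing first over $J'$ and then over $J$ gives
\begin{equation}\label{eq:second}
\begin{split}
\EE\,\Omega_S^2&\le(1+\xi)\frac{\pi(S)}{p(S)}\Big(\pi(S)+\sum_{j\ge1}\Big(\frac r\eta\Big)^j\frac{\sigma^{|S|+j-1}}t\Big)\\
&\le(1+\xi)\frac{\pi(S)}{p(S)}\Big(\pi(S)+\frac{2r\sigma^{|S|}}{\eta t}\Big).
\end{split}
\end{equation}

Fix $v\in A$, and note that $\Omega_{\{v\}}=0$ unless $v\in R$. Applying \eqref{eq:first} and \eqref{eq:second} with $|S|=0,1,2$ yields
\begin{gather*}
\EE(\Omega_\emptyset-1)^2\le5\xi,\qquad
\EE\Big[\Big(\frac{\Omega_{\{v\}}}{h(v)}-1\Big)^2\,\Big|\,v\in R\Big]\le5\xi,\\
\sum_{u\in A\setminus\{v\}}\EE\,\Omega_{\{u,v\}}^2\le\frac{4\sigma}{\eta^2t}\sum_{u\ne v}\pi(\{u,v\})\le\frac{4r\sigma}{\eta^2t^2}.
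\end{gather*}
Say that $v$ \emph{fails} if $v\in R$ and one of the following holds: $\Omega_\emptyset>1+\eta$, or $|\Omega_{\{v\}}/h(v)-1|>\eta$, or $\Omega_{\{u,v\}}>\beta$ for some $u\ne v$. By Markov's inequality, $v$ fails with probability at most $(10\xi+4r\sigma^{1/2})/\eta^2\le\eta^2$. If $v\in R$ does not fail, then $a(v)=\Omega_{\{v\}}/(1+\eta)\ge(1-2\eta)h(v)$. So $v$ is discarded in this step with probability at most
\[
h(v)\big(2\eta p(v)+\eta^2\big)\le3\eta q(v).
\]
Summing over $c\in L(v)$ proves (a).
\end{proof}

\subsection{Connected sets}

Let $w$ be a non-negative weighting of the vertices of a graph, and let $N$ be a vertex set. An \emph{$N$-path} is an induced path $v_1v_2\dots v_{2j}$, with $j\ge1$, whose only vertex in $N$ is $v_1$, and for which $v_2,v_4,\dots,v_{2j}$ carry at least half of its weight. The next lemma is the parity argument of Reed and Seymour~\cite{RS}. We include the proof.

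\begin{lemma}\label{lem:parity}
Let $W$ be a non-empty connected vertex set that meets each of $N_1,\dots,N_s$ and contains no $N_i$-path for any $i$. Then some non-empty connected set $X\subseteq W$ meets every $N_i$ and induces a bipartite graph.
\end{lemma}

\begin{proof}
Let $X\subseteq W$ be a minimal non-empty connected set meeting every $N_i$. Consider a block $B$ of the graph induced by $X$, with $|B|\ge3$. For $x\in B$, let $X_x$ be the component of $X\setminus(B\setminus\{x\})$ containing $x$. Since $X\setminus X_x$ is connected, there is an index $i(x)$ with $N_{i(x)}\cap X\subseteq X_x$. Let $P_x$ be a shortest path in $X_x$ from $N_{i(x)}$ to $x$.

Let $x,y\in B$ be adjacent. Then $P_x$ and $P_y$ together form an induced path. One end is its only vertex in $N_{i(x)}$, and the other end is its only vertex in $N_{i(y)}$. If it had an even number of vertices, it would be an $N_{i(x)}$-path or an $N_{i(y)}$-path. So $|P_x|+|P_y|$ is odd. Hence the parity of $|P_x|$ properly $2$-colours $B$, and every block is bipartite.
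\end{proof}

Let $\varphi=K^{-4}$ and $\rho=K^{25}/t$. A vertex set $D$ is \emph{expanding} if $|D|\ge2$ and, for every $A\subseteq D$, at least $\varphi t\min\{|A|,|D\setminus A|\}$ edges join $A$ to $D\setminus A$.

\begin{lemma}\label{lem:walk}
If $D$ is expanding and $|D|\le Kt$, then there is a random connected set $W\subseteq D$ such that
\begin{enumerate}
\item[(a)] $\PP(U\subseteq W)\le\rho^{|U|}$ for every set $U$;
\item[(b)] $\PP(W\cap N=\emptyset)\le t^{-2}$ for every $N\subseteq D$ with $|N|\ge\varphi|D|$.
\end{enumerate}
\end{lemma}

\begin{proof}
All degrees in the graph induced by $D$ lie between $\varphi t$ and $Kt$. Let $W$ consist of the first $K^{21}$ positions of a lazy random walk in this graph, started at a uniformly random vertex. At any time, given the past, a given vertex is visited for the first time with probability at most $1/(\varphi t)$. Summing over the times of the first visits to the vertices of $U$ proves (a).

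For (b) we use the bound of Sinclair and Jerrum~\cite{SJ}. It states that a lazy reversible chain with stationary distribution $\nu$ and conductance $\Phi$ satisfies
\[
|P^s(u,v)/\nu(v)-1|\le(1-\Phi^2/2)^s/\min\nu .
\]
Here $\Phi\ge\varphi/(2K)$ and $\min\nu\ge(Kt)^{-2}$, so $P^s(u,v)\ge\nu(v)/2$ for $s=K^{11}$. Also $\nu(N)\ge\varphi^2/K=K^{-9}$. So each run of $s$ steps ends in $N$ with conditional probability at least $K^{-9}/2$. There are at least $K^{10}-1$ consecutive runs, and all of them fail with probability at most $e^{-K/4}\le t^{-2}$.
\end{proof}

\subsection{Spread independent sets}

For the rest of this section, let $G$ and $Z$ be as in Theorem~\ref{thm:ext}. Let $n=|V(G)|\le Kt$, $V=V(G)\setminus Z$ and $d(v)=|N(v)\cap Z|$. Since $K_t$ is a near-clique, $d(v)\le|Z|<t$.

\begin{lemma}\label{lem:key}
Let $(J_z:z\in Z)$ be a random family of disjoint independent sets with $J_z\subseteq N(z)\cap V$. Suppose that $\PP(U\subseteq J_z)\le2\sigma^{|U|-1}/t$ for all $z$ and all $U$ with $|U|\ge2$. Let $J=\bigcup_zJ_z$, and let $w:V\to[0,1]$ satisfy $w(V)\ge t$. Then $G[V]$ has a $13\sigma$-spread random independent set $I$ with
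\[
\EE\,w(I)\ge\frac{w(V)+\EE\,w(J)}{(2+9\delta)t}.
\]
\end{lemma}

\begin{proof}
Put $b=\lceil\delta t\rceil$ and $\theta=t^{\eps/2-1}$. We run a random process that partitions $V(G)$ into \emph{parts}, \emph{regions} and \emph{leftover} vertices. Each part is connected, has a colour in $\{1,\dots,t+2b\}$, and contains an independent subset of $V$ called its \emph{yolk}. Each region $D$ has a set $\mathcal A(D)$ of \emph{active} parts, whose colours are distinct.

First sample the sets $J_z$. The initial parts are the sets $\{z\}\cup J_z$, with yolks $J_z$ and with fixed distinct colours. The only region is $V\setminus J$, and all parts are active for it. While there is a non-empty region, choose one, $D$, and apply the first of the following rules that fits.
\begin{enumerate}
\item[(R1)] If $|D|=1$, make its vertex a leftover vertex.
\item[(R2)] If $D$ is not expanding, split it into two regions along a cut that witnesses this. Both inherit $\mathcal A(D)$. The edges between them are called \emph{cut edges}.
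\item[(R3)] If some $X\in\mathcal A(D)$ has $|N(X)\cap D|<\varphi|D|$, remove $X$ from $\mathcal A(D)$, and \emph{mark} the pairs $(v,X)$ with $v\in N(X)\cap D$.
\end{enumerate}
If none of these applies, let $W$ be as in Lemma~\ref{lem:walk}. For $X\in\mathcal A(D)$, let $E_X$ be the event that $W$ contains an $N(X)$-path.
\begin{enumerate}
\item[(R4)] If $\PP(E_X)\ge\theta$ for some $X\in\mathcal A(D)$, fix such an $X$ and sample $W$ conditioned on $E_X$. Move an $N(X)$-path in $W$ from $D$ to $X$, and add its vertices in even positions to the yolk of $X$.
\item[(R5)] Otherwise, choose a uniformly random colour not used on $\mathcal A(D)$. Independently, sample $W$ conditioned on the following event $E$: the set $W$ meets $N(X)$ for all $X\in\mathcal A(D)$, and at most $8t^{\eps/2}$ of the events $E_X$ occur. Apply Lemma~\ref{lem:parity} to $W$ and the sets $N(X)$ for which $E_X$ does not occur. Remove the resulting set from $D$, make it a new part with the chosen colour, and add it to $\mathcal A(D)$. Its yolk is the heavier side of its bipartition.
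\end{enumerate}
All unspecified choices follow a fixed rule that ignores colours. So the colours have no influence on the rest of the process. In (R4), the new yolk vertices have no neighbour in the old part, so yolks remain independent.

\begin{claim}\label{clm:active}
At all times $|\mathcal A(D)|<t+b$ for every region $D$.
\end{claim}

\begin{proof}
Suppose that $t+b$ parts are active for one region. The initial parts are pairwise adjacent, as $Z$ is a clique. For any other pair of these parts, the older one was active when the younger one was created. So by (R5), at most $16t^{1+\eps/2}$ pairs are non-adjacent. Hence at most $b$ of the parts are non-adjacent to more than $t^{\eps}-1$ others. Deleting $b$ parts, including all such parts, leaves a model of a $(t,\eps)$-near-clique, a contradiction.
\end{proof}

So at least $b$ colours are available in (R5). The expected number of events $E_X$ that occur is then at most $2t\theta=2t^{\eps/2}$. Markov's inequality and Lemma~\ref{lem:walk}(b) give $\PP(E)\ge\frac12$. Thus the process is well defined. It terminates, and (R4) and (R5) are applied at most $n$ times in total. Call these applications \emph{steps}.

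At the end, each yolk vertex takes the colour of its part. Each leftover vertex independently takes a uniformly random colour from a set of $b$ new colours. Let $Y$ be the set of vertices coloured in this way. It contains $J$, all leftover vertices, and at least half of the weight moved in each step. Hence
\begin{equation}\label{eq:yolk}
2w(Y)\ge w(V)+w(J).
\end{equation}
For each edge of $G[Y]$ whose ends have the same colour, uncolour the end that left its region later.

\begin{claim}\label{clm:conflict}
The expected number of vertices that are uncoloured in this way is at most $t/K$.
\end{claim}

\begin{proof}
A vertex lies on the smaller side of a split at most $\log_2n$ times. So there are at most $\varphi tn\log_2n$ cut edges. The regions in which (R3) is applied to a given part are pairwise disjoint. So there are at most $\varphi n^2$ marked pairs.

Let $uv$ be a monochromatic edge, with $v$ the later end. If both ends are leftover vertices, then $uv$ is a cut edge. Otherwise they lie in distinct parts; say $u\in X$. Then $X$ was not active for the region of $v$ when $v$ left it. Hence $uv$ is a cut edge or $(v,X)$ is marked.

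Now condition on everything except the colours. Two distinct parts, or two leftover vertices, have the same colour with probability at most $1/b$. So the expectation is at most $(\varphi tn\log_2n+\varphi n^2)/b\le t/K$.
\end{proof}

The \emph{colour of a step} is the colour of the part that it enlarges or creates. It is determined before $W$ is sampled. By Lemma~\ref{lem:walk}(a), given the past and this colour,
\begin{equation}\label{eq:step}
\PP(U\subseteq W)\le\rho^{|U|}/\theta\le\tau^{|U|}\quad\text{for }U\ne\emptyset,\qquad\text{where }\tau:=\rho/\theta=K^{25}t^{-\eps/2}.
\end{equation}
Note that $K^{26}\tau\le\sigma$.

For each colour, divide its steps into consecutive batches of $K^2$ steps, the last batch possibly shorter. The yolk vertices added during one batch form a \emph{group}. Add $J_z$ to the first group of its colour; if that colour has no steps, then $J_z$ is a group by itself. The leftover vertices of each colour also form a group.

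\begin{claim}\label{clm:spread}
A fixed set $U$ of size $m\ge2$ lies within a single group with probability at most $(13\sigma)^{m-1}$.
\end{claim}

\begin{proof}
For leftover groups the probability is at most $b^{1-m}\le\sigma^{m-1}$. Otherwise, let $U_1\ne\emptyset$ consist of the vertices of $U$ that enter the group first, either in some $J_z$ or in one step. Fix $U_1$ and let $j=|U_1|$.

We claim that $U_1$ lies in a single $J_z$, or is moved in a single step, with probability at most $3\sigma^{j-1}$. This is trivial for $j=1$. For $j\ge2$, the sets $J_z$ contribute at most $|Z|\cdot2\sigma^{j-1}/t\le2\sigma^{j-1}$. By \eqref{eq:step}, the steps contribute at most $n\rho^j/\theta\le K^{26}\tau\rho^{j-2}\le\sigma^{j-1}$.

Condition on the process up to the moment at which this happens. The set $U\setminus U_1$ must be covered by the samples $W$ of the next $K^2$ steps of the same colour. There are at most $K^{2(m-j)}$ ways to assign its vertices to these steps. By applying \eqref{eq:step} to the steps in turn, each assignment succeeds with probability at most $\tau^{m-j}$. So the conditional probability is at most $\sigma^{m-j}$.

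Summing over $U_1$, the total is at most $(3\cdot2^m+1)\sigma^{m-1}\le(13\sigma)^{m-1}$.
\end{proof}

There are at most $t+3b+n/K^2$ groups. Delete the uncoloured vertices from them, and divide each group into as few sets of size at most $r$ as possible. This gives at most $t+3b+2n/K^2$ independent sets. Add empty sets so that there are exactly $M=\lceil(1+4\delta)t\rceil$ sets, and let $I$ be one of them chosen uniformly at random.

Since $M\ge t$, Claim~\ref{clm:spread} shows that $I$ is $13\sigma$-spread. By \eqref{eq:yolk}, Claim~\ref{clm:conflict} and the assumptions on $w$,
\[
\EE\,w(I)\ge\frac1M\Big(\frac{w(V)+\EE\,w(J)}2-\frac{w(V)}K\Big)\ge\frac{w(V)+\EE\,w(J)}{(2+9\delta)t}.\qedhere
\]
\end{proof}

We now alternate Lemmas~\ref{lem:round} and~\ref{lem:key}.

\begin{lemma}\label{lem:fix}
$G[V]$ has a $t^{-\eps/4}$-spread random independent set $I$ such that
\[
\frac{1-\delta}{k-d(v)}\le\PP(v\in I)\le\frac1t\qquad\text{for all }v\in V.
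\]
\end{lemma}

\begin{proof}
Define $q_0(v)=0$ and $q_{j+1}(v)=(1+d(v)q_j(v))/k$. Then
\[
q_j(v)=\frac{1-(d(v)/k)^j}{k-d(v)} .
\]
So $q_j(v)\in[\frac1{4t},\frac1t]$ for $j\ge1$, and $d(v)q_j(v)\le1/(1+10\delta)\le1-\eta$. Let $j_0=\lceil\log_2(1/\delta)\rceil$ and $\sigma_j=13^jt^{-\eps/3}$, so that $\sigma_{j_0}\le t^{-\eps/4}$. We show by induction on $j\le j_0$ that there is a $\sigma_j$-spread random independent set containing each $v$ with probability $q_j(v)$. Since $d(v)/k\le\frac12$, the case $j=j_0$ gives the lemma.

For $j=0$ take the empty set. Assume the statement for some $j<j_0$. If $j=0$, let every $J_z$ be empty. Otherwise apply Lemma~\ref{lem:round} to $G[V]$, with the vertices of $Z$ as colours and with lists $N(v)\cap Z$. In both cases we obtain a family $(J_z)$ that satisfies the hypotheses of Lemma~\ref{lem:key} with $\sigma=\sigma_j$, and
\[
\PP(v\in J)\ge d(v)q_j(v)-3\eta .
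\]

We claim that for every $w:V\to[0,1]$ with maximum $1$, some $\sigma_{j+1}$-spread random independent set $I$ satisfies $\EE\,w(I)\ge\sum_vw(v)q_{j+1}(v)$. If $w(V)<t$, then the right-hand side is less than $1$, and we take $I$ to be a fixed vertex of weight $1$. Otherwise Lemma~\ref{lem:key} gives
\[
\EE\,w(I)\ge\sum_{v\in V}w(v)\frac{1+d(v)q_j(v)-3\eta}{(2+9\delta)t}\ge\sum_{v\in V}w(v)q_{j+1}(v).
\]

The vectors $(\PP(v\in I))_{v\in V}$ of $\sigma_{j+1}$-spread random independent sets form a compact convex set. It is closed under decreasing coordinates within the non-negative orthant. If it did not contain $q_{j+1}$, then some non-negative $w$ would separate $q_{j+1}$ from it, contrary to the claim.
\end{proof}

\section{Proofs of the theorems}

\thmext*

\begin{proof}
We keep the notation of Section~2. Let $I$ be given by Lemma~\ref{lem:fix}, and let $q(v)=\PP(v\in I)\in[\frac1{4t},\frac1t]$.

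Reserve each colour independently with probability $\delta$. Every list has at least $t$ colours. By Chernoff's inequality and the union bound, we may fix a choice in which every list $L(v)$ has at least $\delta t/2$ reserved colours and at least $(1-2\delta)|L(v)|$ other colours. Since $\eps=20\delta$,
\[
(1-\delta)(1-2\delta)|L(v)|\ge(2+\eps)t-d(v)-9\delta t\ge k-d(v).
\]
So $L(v)$ has at least $1/q(v)$ unreserved colours. Let $L'(v)$ consist of $\lfloor(1-\eta)/q(v)\rfloor$ of them.

Apply Lemma~\ref{lem:round} to $G[V]$ and $L'$. Each vertex is coloured with probability at least $1-\eta-q(v)-3\eta\ge1-5\eta$. So some partial $L'$-colouring leaves at most $5\eta n\le5t/K<\delta t/2$ vertices uncoloured. Give these vertices distinct reserved colours from their lists.
\end{proof}

\corpaste*

\begin{proof}
Take lists of size at least $(2+\eps)t$. Root the tree-decomposition and colour the bags from the root downwards. When a bag $B$ is reached, its coloured vertices form a clique $Z$. Every coloured neighbour of a vertex $v\in B\setminus Z$ lies in $Z$, so at most $|N(v)\cap Z|$ colours are forbidden at $v$. Theorem~\ref{thm:ext}, applied to the subgraph induced by $B$, extends the colouring to $B$.
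\end{proof}

\corH*

\begin{proof}
Let $t=\lceil(1+\eps)h\rceil$. By Corollary~\ref{cor:paste}, it suffices to show that every $(t,\eps)$-near-clique contains $H$ as a subgraph. At most $2h^{1-3\eps/2}$ vertices of $H$ have degree at least $h^{1-3\eps/2}$. Order $V(H)$ with these vertices first. Then each vertex has at most $2h^{1-3\eps/2}$ earlier neighbours. Embed the vertices in this order. At each stage fewer than $h$ vertices of the near-clique are occupied. At most $2h^{1-3\eps/2}t^{\eps}<\eps h$ others are non-adjacent to the image of an earlier neighbour. So the embedding can be completed.
\end{proof}

\thmlow*

\begin{proof}
Let $\lambda=\{k_1,\dots,k_q\}$, and put
\[
s=\lceil8/\eps\rceil,\quad C=16s^2,\quad c=\frac{\eps}{8(C+1)},\quad n=\lfloor(1-\eps/4)t\rfloor,\quad p=t^{-1/(4s^2)}.
\]
Take disjoint colour sets $X_i$ of size $k_i$. Let $Z$ be a clique on $n$ vertices, each with list $X_1\cup\dots\cup X_q$. For a colouring $\psi$ of $Z$ from these lists, let $Z_i=\psi^{-1}(X_i)$ and $m_i=\lceil\eps|Z_i|/8\rceil+C$.

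\begin{claim}\label{clm:gadget}
For each $\psi$ there is a $(t,\eps)$-minor-free graph $G_\psi$, consisting of $Z$, a second clique $B_\psi$ on $n$ vertices and some edges between them, in which each vertex of $B_\psi$ has at most $m_i$ non-neighbours in each $Z_i$.
\end{claim}

\begin{proof}
Omit each edge between $Z$ and $B_\psi$ independently with probability $p$. A given vertex has at least $m_i$ non-neighbours in $Z_i$ with probability at most $(e|Z_i|p/m_i)^{m_i}\le(8ep/\eps)^C=O(t^{-4})$. As $nq\le t^2$, the condition on non-neighbours holds with probability $1-o(1)$.

Let $m=\lceil\eps t/8\rceil$. Fix $m$ disjoint non-empty subsets of $Z$ and $m$ disjoint non-empty subsets of $B_\psi$, all of size at most $s$. Each of the $m^2$ pairs with one set on each side is non-adjacent with probability at least $p^{s^2}=t^{-1/4}$, independently. By Chernoff's inequality, fewer than $m^2t^{-1/4}/2$ pairs are non-adjacent with probability at most $\exp(-m^2t^{-1/4}/8)$. There are $\exp(O(t\log t))$ choices of the sets. So with probability $1-o(1)$, every choice has at least $m^2t^{-1/4}/2>mt^{\eps}$ non-adjacent pairs.

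Now consider a model of a $(t,\eps)$-near-clique. At least $t-n\ge\eps t/4$ branch sets lie inside $Z$, and at least as many lie inside $B_\psi$. On each side fewer than $\eps t/8$ of them have more than $s$ vertices. So the model provides sets as above with at most $mt^{\eps}$ non-adjacent pairs, a contradiction.
\end{proof}

Let $G$ be the union of $Z$ and all the graphs $G_\psi$, where the sets $B_\psi$ are pairwise disjoint. Then $G$ is $2t$-pasted. Suppose that $G$ has a model of a $(t,\eps)$-near-clique. At least $\eps t/4$ branch sets avoid $Z$, and each of them lies in a single $B_\psi$. They all lie in the same $B_\psi$, since otherwise one of them would be non-adjacent to at least $\eps t/8>t^{\eps}$ others. As $Z$ is a clique, intersecting all branch sets with $Z\cup B_\psi$ gives a model in $G_\psi$. This contradicts Claim~\ref{clm:gadget}, so $G$ is $(t,\eps)$-minor-free.

For each $\psi$ and $i$, take a set $Y_{\psi,i}$ of $k_i-|Z_i|+m_i$ new colours. Give $v\in B_\psi$ the list
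\[
L(v)=\psi(N(v)\cap Z)\cup Y_{\psi,1}\cup\dots\cup Y_{\psi,q}.
\]
Every list has at least $k_i$ colours in $C_i=X_i\cup\bigcup_\psi Y_{\psi,i}$. Suppose that $G$ has an $L$-colouring, and let $\psi$ be its restriction to $Z$. The clique $B_\psi$ is then coloured from $\bigcup_iY_{\psi,i}$. But this set has size
\[
k_\lambda-n+\sum_im_i\le(2-\eps)t-n+\frac{\eps t}8+(C+1)q\le\Big(2-\frac{3\eps}4\Big)t-n<n,
\]
a contradiction. Hence $G$ is not $\lambda$-choosable.
\end{proof}

\end{document}
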